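\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Cov}{\mathop{\rm Cov}}
\title{Confidence Regions of Arbitrary Convex Shape and a Monotone Correlation Inequality without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K=K_1\times\dots\times K_N$ be a product of convex sets, and let $\mu_t$ be centered Gaussian measures with fixed marginals on the factors and with covariances between different factors proportional to $t\in[0,1]$. Then $\sup_a\mu_t(K+a)$ and $\inf_y\int_K e^{\langle x,y\rangle}d\mu_t(x)$ are nondecreasing in $t$. No symmetry and no condition on centroids is assumed, and we determine all smooth paths of covariance matrices with this property. The result contains Royen's monotonicity theorem and the non-symmetric correlation inequalities of Szarek--Werner and Nakamura--Tsuji. The proof rests on the fact that, for uniformly convex $V$ with bounded Hessian, the covariance matrix of the density $e^{-V}$ is an average of inverses of averages of Hessians of $V$. We also extend Royen's theorem for symmetric sets to marginals of arbitrary rotation invariant distributions of sufficiently high dimension.
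\end{abstract}

\section{Introduction}

Write $\mu_\Sigma$ for the centered Gaussian measure on $\R^n$ with covariance matrix $\Sigma$, and $\mu=\mu_I$. The correlation inequality
\begin{equation}\label{gci}
\mu(K_1\cap K_2)\ge\mu(K_1)\mu(K_2)
\end{equation}
for symmetric convex sets is due to Khatri [K] and \v Sid\'ak [S] when one of the sets is a layer, to Pitt [P] in the plane, and to Royen [R] in general (see also [L-M]).

Royen proved more than (\ref{gci}). Fix a decomposition $\R^n=\R^{n_1}\times\dots\times\R^{n_N}$ and a positive definite matrix with blocks $\Sigma_{ij}$, and define $\Sigma(t)$ by
\begin{equation}\label{path}
\Sigma(t)_{ii}=\Sigma_{ii},\qquad \Sigma(t)_{ij}=t\,\Sigma_{ij}\quad(i\ne j),\qquad 0\le t\le1 .
\end{equation}
His theorem, stated for $N=2$, is that $\mu_{\Sigma(t)}(K_1\times K_2)$ is nondecreasing in $t$ for symmetric convex $K_1,K_2$. Inequality (\ref{gci}) uses only the two ends of such a path. The monotonicity also compares one dependent model with another.

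Szarek and Werner [S-W] proved (\ref{gci}) for a convex body and a layer, neither of them symmetric, whose centroids lie on a hyperplane parallel to the layer. They asked whether (\ref{gci}) holds for any two convex sets with the same centroid, and suggested that a different hypothesis might be more appropriate. Building on a new proof of (\ref{gci}) by Milman [M], Nakamura and Tsuji [N-T] answered the question affirmatively; see [M-N-T1], [M-N-T2] for later developments. These correlation inequalities bound a joint probability by a product, and we know of no counterpart of Royen's monotonicity for non-symmetric sets. Taken literally it fails, already for two opposite half-lines.

We prove such a counterpart for all convex sets. Call $K=K_1\times\dots\times K_N$ a {\em box} if each $K_i\subseteq\R^{n_i}$ is closed and convex with nonempty interior. Call a subspace $E$ {\em split} if $E=E_1\times\dots\times E_N$ with $E_i\subseteq\R^{n_i}$. If the columns of $U$ form an orthonormal basis of $E$, put $D_E(\Sigma)=\det(U^T\Sigma U)$, with $D_{\{0\}}=1$. This is the generalized variance of the projection of $\mu_\Sigma$ onto $E$. Finally, for a Borel set $K$ let
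$$\mu^*_\Sigma(K)=\inf_{y\in\R^n}\int_K e^{\langle x,y\rangle}\,d\mu_\Sigma(x),\qquad \mu^*=\mu^*_I .$$
Then $\mu^*_\Sigma(K)\le\mu_\Sigma(K)$, with equality when the centroid of $K$ with respect to $\mu_\Sigma$ is the origin.

\medskip\noindent{\bf Theorem 1.} {\em Let $\Sigma(t)$, $0\le t\le1$, be a $C^1$ path of positive definite matrices. The following are equivalent.

\smallskip\noindent{\rm(i)} $D_E(\Sigma(t))$ is nonincreasing for every split subspace $E$.

\smallskip\noindent{\rm(ii)} For every box $K$,
$$\frac{d}{dt}\log\mu_{\Sigma(t)}(K)\ \ge\ \frac12\langle\Sigma'(t)b,b\rangle ,$$
where $b=\Sigma(t)^{-1}c$ and $c$ is the centroid of $K$ with respect to $\mu_{\Sigma(t)}$.

\smallskip\noindent{\rm(iii)} $\mu^*_{\Sigma(t)}(K)$ is nondecreasing for every box $K$.

\smallskip\noindent{\rm(iv)} $\sup_a\mu_{\Sigma(t)}(K+a)$ is nondecreasing for every box $K$.

\smallskip\noindent All four statements hold for the path {\rm(\ref{path})}.}

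\medskip For symmetric boxes and the path (\ref{path}), each of (ii)--(iv) is Royen's theorem. The role of the determinants in (i) is visible in his proof. Comparing the two ends in (iii) gives the non-symmetric inequalities of [S-W] and [N-T] quoted above (Remark 9). The functional form of (ii) is that
\begin{equation}\label{pitt}
\int\langle\nabla f,\nabla g\rangle\,d\mu\cdot\int fg\,d\mu\ \ge\ \Big\langle\int g\nabla f\,d\mu,\int f\nabla g\,d\mu\Big\rangle
\end{equation}
for all sufficiently regular log-concave $f,g$ (Remark 10). For even functions the right side vanishes, and (\ref{pitt}) becomes the gradient inequality through which Pitt approached (\ref{gci}).

For rectangular confidence regions, Theorem 1 and the fact behind it read as follows.

\medskip\noindent{\bf Theorem 1A.} {\em Let $X=(X_1,\dots,X_N)$ be a nondegenerate Gaussian vector, let $I_1,\dots,I_N$ be intervals of positive (possibly infinite) length, and let $B=\{X_1\in I_1,\dots,X_N\in I_N\}$.

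\smallskip\noindent{\rm(a)} The supremum of ${\bf P}(B)$ over all values of $\E X$ does not decrease along a $C^1$ path of positive definite covariance matrices on which no principal minor increases.

\smallskip\noindent{\rm(b)} There are numbers $p_J\ge0$, $J\subseteq\{1,\dots,N\}$, with sum $1$, such that}
$$\Cov(X\mid B)=\sum_J p_J\Cov(X\mid X_j,\ j\in J).$$

Thus inequality constraints act on the covariance matrix exactly as a random set of equality constraints would.

The other hypothesis of Royen's theorem is normality. Das Gupta, Eaton, Olkin, Perlman, Savage and Sobel [DG] removed it when $n_2=1$: in that case the monotonicity holds for every elliptically contoured distribution. For general $n_2$, Royen's theorem covers scale mixtures of Gaussian measures. Our second result goes beyond these. It applies, for instance, to marginals of the uniform measure on a sphere.

\medskip\noindent{\bf Theorem 2.} {\em Let $N=2$, $m=\min(n_1,n_2)$ and $d\ge n+2m-2$. Let $\xi$ be a random vector in $\R^d$ with a rotation invariant distribution, and put $X(t)=\Sigma(t)^{1/2}(\xi_1,\dots,\xi_n)^T$, with $\Sigma(t)$ given by {\rm(\ref{path})}. Then, for all closed symmetric convex sets $K_i\subseteq\R^{n_i}$, the probability ${\bf P}(X(t)\in K_1\times K_2)$ is nondecreasing in $t$.}

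\medskip The case $m=1$ is the theorem of [DG], and the case of Gaussian $\xi$ is Royen's. In a linear model with spherically distributed errors, $d-n$ is the number of residual degrees of freedom. We have not been able to dispense with these extra dimensions, so the full elliptical question remains unanswered.

\medskip\noindent{\bf Problem 3.} {\em Does Theorem 2 hold with $d=n$ when $m\ge2$?}

\medskip Theorems 1 and 2 are proved in Sections 3 and 4, apart from three lemmas which are left to Section 5. Section 2 is devoted to the main tool for Theorem 1. It concerns general log-concave measures, and we have not found it in the literature. Write $\Cov(V)$ for the covariance matrix of the probability density proportional to $e^{-V}$.

\medskip\noindent{\bf Proposition 4.} {\em Let ${\cal A}$ be a compact convex set of positive definite matrices. Let $V:\R^n\to\R$ have a Lipschitz gradient, with $\nabla^2V(x)\in{\cal A}$ for almost every $x$. Then}
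$$\Cov(V)\in\mathop{\rm conv}\{A^{-1}:A\in{\cal A}\}.$$

\section{Preliminaries about log-concave measures}

\noindent{\bf Proof of Proposition 4.} Let ${\cal C}$ be the convex hull in the statement; it is compact. Choose $\alpha>0$ with $A\ge\alpha I$ for all $A\in{\cal A}$. We use the operator norm on matrices. Let ${\cal V}(\Lambda)$ be the class of $C^2$ functions whose Hessian takes values in ${\cal A}$ and is $\Lambda$-Lipschitz, and put
$$\delta(\Lambda)=\sup_{V\in{\cal V}(\Lambda)}\mathop{\rm dist}(\Cov(V),{\cal C}).$$
We claim that
\begin{equation}\label{delta}
\delta(\Lambda)\le\tfrac12\,n\sqrt{n+2}\,\alpha^{-5/2}\Lambda
\qquad\mbox{and}\qquad
\delta(\Lambda)\le\delta(\Lambda/\sqrt2).
\end{equation}
Together these imply $\delta(\Lambda)=0$ for every $\Lambda$.

Let $V\in{\cal V}(\Lambda)$, and let $X$ have density proportional to $e^{-V}$. After a translation, $\nabla V(0)=0$, so that $\langle\nabla V(x),x\rangle\ge\alpha|x|^2$. Integration by parts gives
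$$\E\langle\nabla V(X),X\rangle=n,\qquad \E\langle\nabla V(X),X\rangle|X|^2=(n+2)\E|X|^2 .$$
Hence $\E|X|^2\le n/\alpha$ and $\E|X|^4\le n(n+2)/\alpha^2$. With $A=\nabla^2V(0)$ we have $\nabla V(x)=Ax+r(x)$, where $|r(x)|\le\Lambda|x|^2/2$. Another integration by parts yields
$$I=\E\,\nabla V(X)(X-\E X)^T=A\Cov(V)+\E\,r(X)(X-\E X)^T .$$
Therefore $\|\Cov(V)-A^{-1}\|\le\frac{\Lambda}{2\alpha}(\E|X|^4\,\E|X|^2)^{1/2}$, which gives the first part of (\ref{delta}).

For the second part, take an independent copy $X'$ of $X$ and put
$$Y=(X+X')/\sqrt2,\qquad Z=(X-X')/\sqrt2 .$$
Given $Y=y$, the vector $Z$ has density proportional to $e^{-V_y}$, where
$$V_y(z)=V\Big(\frac{y+z}{\sqrt2}\Big)+V\Big(\frac{y-z}{\sqrt2}\Big).$$
Since ${\cal A}$ is convex and
$$\nabla^2V_y(z)=\frac12\nabla^2V\Big(\frac{y+z}{\sqrt2}\Big)+\frac12\nabla^2V\Big(\frac{y-z}{\sqrt2}\Big),$$
we have $V_y\in{\cal V}(\Lambda/\sqrt2)$. The function $V_y$ is even, so the conditional mean of $Z$ is zero, and
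$$\Cov(V)=\E\,ZZ^T=\E\Cov(V_Y).$$
The distance to ${\cal C}$ is a convex function, so Jensen's inequality gives the second part of (\ref{delta}).

Finally, let $V$ be as in the statement, and let $V_\varepsilon$ be its convolution with a smooth even probability density supported in the ball of radius $\varepsilon$. Then $V_\varepsilon$ belongs to some ${\cal V}(\Lambda)$. Moreover $V_\varepsilon\ge V$ by convexity, and $V_\varepsilon\to V$ pointwise. By dominated convergence, $\Cov(V)=\lim\Cov(V_\varepsilon)\in{\cal C}$. \hfill$\Box$

\medskip\noindent{\bf Remark 5.} The Cram\'er--Rao inequality and the Brascamp--Lieb inequality [B-L] give
$$(\E\nabla^2V)^{-1}\le\Cov(V)\le\E(\nabla^2V)^{-1}.$$
These bounds are suited to $\tr(S\Cov(V))$ for semidefinite $S$. The correlation problem leads to indefinite $S$, and Proposition 4 handles all $S$ at once. The rotation of two independent copies is a classical device. It was used by Lieb [L] to identify Gaussian extremizers, and in the correlation problem in [S-S-Z]. It also underlies the Gaussian saturation principles used in [M] and [N-T].

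\medskip We now specialize to Gaussian measures with a product weight. From here on $\Omega=\Sigma^{-1}$. For a subspace $E$ with orthonormal basis $U$, let
$$\Sigma_{|E}=\Sigma-\Sigma U(U^T\Sigma U)^{-1}U^T\Sigma ,\qquad \Sigma_{|\{0\}}=\Sigma .$$
This is the covariance of $\mu_\Sigma$ conditioned on the projection onto $E$. For every symmetric matrix $S$,
\begin{equation}\label{dE}
\frac{d}{ds}\Big|_{s=0}\log D_E(\Sigma+sS)=\tr\big(S\,U(U^T\Sigma U)^{-1}U^T\big)=\tr\big(S(\Omega-\Omega\Sigma_{|E}\Omega)\big).
\end{equation}

\medskip\noindent{\bf Proposition 6.} {\em Let $F(x)=\exp(-\sum_iW_i(x_i))$, where each $W_i:\R^{n_i}\to(-\infty,\infty]$ is convex, lower semicontinuous and finite on some nonempty open set. Let $C$ be the covariance matrix of the probability measure proportional to $F\,d\mu_\Sigma$. Then $C$ is a finite convex combination
$$C=\sum_E p_E\,\Sigma_{|E}$$
over split subspaces $E$. In particular this holds when $F$ is the indicator of a box.}

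\medskip\noindent{\bf Proof.} The split subspaces form a finite union of products of Grassmannians. Hence the convex hull ${\cal S}$ of the matrices $\Sigma_{|E}$, with $E$ split, is compact.

We first show that $(\Omega+A)^{-1}\in{\cal S}$ for every block diagonal $A\ge0$. Take an orthonormal basis $e_1,\dots,e_n$ of eigenvectors of $A$, each lying in one of the factors $\R^{n_i}$, with eigenvalues $\lambda_j\ge0$. The subspaces $E_J=\mathop{\rm span}\{e_j:j\in J\}$ are split. With $\lambda_J=\prod_{j\in J}\lambda_j$, expansion in principal minors gives
$$\det\Sigma\cdot\det(\Omega+A)=\det(I+\Sigma A)=\sum_J\lambda_JD_{E_J}(\Sigma).$$
Take the logarithmic derivative with respect to $\Sigma$ in the direction $S$. By (\ref{dE}),
$$\tr\big(S(\Omega-\Omega(\Omega+A)^{-1}\Omega)\big)=\sum_Jw_J\tr\big(S(\Omega-\Omega\Sigma_{|E_J}\Omega)\big),$$
where the numbers $w_J=\lambda_JD_{E_J}(\Sigma)/\det(I+\Sigma A)$ are nonnegative and have sum $1$. As $S$ is an arbitrary symmetric matrix, $(\Omega+A)^{-1}=\sum_Jw_J\Sigma_{|E_J}\in{\cal S}$.

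Now consider the Moreau envelopes $W_i^k(x)=\inf_z\big(W_i(z)+k|x-z|^2\big)$. They are convex, have $2k$-Lipschitz gradients, and increase to $W_i$ as $k\to\infty$. Put
$$V^k(x)=\frac12\langle\Omega x,x\rangle+\sum_iW_i^k(x_i).$$
Proposition 4 applies with ${\cal A}=\{\Omega+A:\ A\mbox{ block diagonal},\ 0\le A\le2kI\}$, and shows that $\Cov(V^k)\in{\cal S}$. Since $e^{-V^k}\le e^{-V^1}$, dominated convergence gives $C=\lim\Cov(V^k)\in{\cal S}$. \hfill$\Box$

\section{Proof of Theorem 1}

We first turn Proposition 6 into an exact formula for the derivative of the measure of a box. We then prove the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i). Two elementary lemmas are needed.

\medskip\noindent{\bf Lemma 7.} {\em For every Borel set $K$ and every $c\in\R^n$,
$$\mu^*_\Sigma(K-c)\le e^{\langle\Omega c,c\rangle/2}\mu_\Sigma(K).$$
Equality holds if $c$ is the centroid of $K$ with respect to $\mu_\Sigma$.}

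\medskip\noindent{\bf Lemma 8.} {\em If $\Sigma(t)$ is obtained by {\rm(\ref{path})} from a positive semidefinite block matrix, then $\det\Sigma(t)$ is nonincreasing on $[0,1]$.}

\medskip Let $F$ be as in Proposition 6. Fix $t$, and let $c$ and $C$ be the mean and the covariance of the probability measure proportional to $F\,d\mu_{\Sigma(t)}$. Put $b=\Omega c$. The logarithm of the density of $\mu_{\Sigma(t)}$ at $x$ has $t$-derivative
$$\frac12\langle\Sigma'\Omega x,\Omega x\rangle-\frac12\tr(\Sigma'\Omega).$$
Since $F$ grows at most exponentially, we may differentiate under the integral sign:
$$\frac{d}{dt}\log\int F\,d\mu_{\Sigma(t)}=\frac12\langle\Sigma'b,b\rangle-\frac12\tr\big(\Sigma'(\Omega-\Omega C\Omega)\big).$$
By Proposition 6 and (\ref{dE}), this becomes
\begin{equation}\label{formula}
\frac{d}{dt}\log\int F\,d\mu_{\Sigma(t)}=\frac12\langle\Sigma'b,b\rangle-\frac12\sum_Ep_E\,\frac{d}{dt}\log D_E(\Sigma(t)),
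\end{equation}
where the weights $p_E\ge0$ depend on $F$ and $\Sigma(t)$. Taking $F=1_K$ proves (i)$\Rightarrow$(ii).

\medskip(ii)$\Rightarrow$(iii). If $0$ is not an interior point of $K$, there is $u\ne0$ with $\langle x,u\rangle\le0$ on $K$. Taking $y=su$ with $s\to\infty$ shows that $\mu^*_{\Sigma(t)}(K)=0$ for all $t$.

Assume then that $0$ is an interior point. Substituting $y=\Omega a$, we obtain $\log\mu^*_{\Sigma(t)}(K)=\inf_aG(t,a)$, where
$$G(t,a)=\log\int_Ke^{\langle x,\Omega a\rangle}d\mu_{\Sigma(t)}(x)=\frac12\langle\Omega a,a\rangle+\log\mu_{\Sigma(t)}(K-a).$$
The first expression shows that $G(t,\cdot)$ has a positive definite Hessian. It also shows that $G(t,a)\to\infty$ as $|a|\to\infty$, because $K$ contains a ball around $0$. So there is a unique minimizer $a(t)$, and it is $C^1$ by the implicit function theorem.

The second expression gives $\nabla_aG=\Omega(a+c)$, where $c$ is the centroid of the box $K-a$. Thus $c=-a$ at the minimizer. Applying (ii) to that box, we get
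$$\frac{d}{dt}G(t,a(t))=\frac{\partial G}{\partial t}(t,a(t))\ge-\frac12\langle\Sigma'\Omega a,\Omega a\rangle+\frac12\langle\Sigma'\Omega c,\Omega c\rangle=0 .$$

\medskip(iii)$\Rightarrow$(iv). If $c$ is the centroid of $K+a$, the equality in Lemma 7 gives $\mu_\Sigma(K+a)\le\mu^*_\Sigma(K+a-c)$. Since also $\mu^*_\Sigma\le\mu_\Sigma$,
$$\sup_a\mu_{\Sigma(t)}(K+a)=\sup_a\mu^*_{\Sigma(t)}(K+a).$$
The right side is a supremum of nondecreasing functions.

\medskip(iv)$\Rightarrow$(i). Let $E=E_1\times\dots\times E_N$ have dimension $k\ge1$. Let $Q\subset E$ be the product of the unit balls of the $E_i$, and consider the box $K_\varepsilon=\varepsilon Q+E^\perp$. The projection of $\mu_\Sigma$ onto $E$ has a continuous density with maximum $(2\pi)^{-k/2}D_E(\Sigma)^{-1/2}$. Hence
$$\lim_{\varepsilon\to0}\ \frac{\sup_a\mu_{\Sigma(t)}(K_\varepsilon+a)}{\mathop{\rm vol}_k(\varepsilon Q)}=(2\pi)^{-k/2}D_E(\Sigma(t))^{-1/2},$$
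and (i) follows.

\medskip It remains to check (i) for the path (\ref{path}). For a split subspace $E$ the matrix $U$ can be chosen block diagonal. Then $U^T\Sigma(t)U$ is again of the form (\ref{path}), and Lemma 8 applies. \hfill$\Box$

\medskip When all $n_i=1$, the split subspaces are the coordinate subspaces, and the $D_E$ are the principal minors. So Theorem 1A(a) is the implication (i)$\Rightarrow$(iv), and Theorem 1A(b) is Proposition 6.

\medskip\noindent{\bf Remark 9.} We indicate how the known correlation inequalities follow. Let $K_1,\dots,K_N$ be closed convex sets with nonempty interior in one Euclidean space. Let $Z,Z_1,\dots,Z_N$ be independent standard Gaussian vectors in it, and put $X_i=\sqrt t\,Z+\sqrt{1-t}\,Z_i$ for $t<1$. By (iii), for every $y$,
$$\E\,e^{\langle X_1,y\rangle}\prod_i1_{K_i}(X_i)\ \ge\ \prod_i\mu^*(K_i).$$
Let $t\to1$. The boundaries of the $K_i$ are null sets and the variables $e^{\langle X_1,y\rangle}$ are uniformly integrable, so $\mu^*(\bigcap K_i)\ge\prod\mu^*(K_i)$. Applying this to the sets $K_i-c$ and using Lemma 7, we get
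\begin{equation}\label{ends}
\mu\Big(\bigcap_iK_i\Big)\ \ge\ e^{-|c|^2/2}\prod_i\mu^*(K_i-c)\qquad\mbox{for every }c .
\end{equation}

If $c$ is a common centroid of the $K_i$, then by Lemma 7 the right side is at least $\prod\mu(K_i)$. This is the answer of [N-T] to the question of Szarek and Werner. Next let $K_2$ be a layer, and suppose that the centroid $c$ of $K_1$ and the centroid $c'$ of $K_2$ lie on a hyperplane parallel to it. Then $K_2-c=K_2-c'$, so $\mu^*(K_2-c)\ge\mu(K_2)$, and (\ref{ends}) gives the theorem of [S-W]. We claim no novelty for (\ref{ends}). It is an exponentially tilted form of the results of [N-T], and such tilts were used by Mulgund [Mu].

\medskip\noindent{\bf Remark 10.} To prove (\ref{pitt}), let $f,g$ be nonzero log-concave $C^1$ functions which are bounded together with their gradients. Take $X_1,X_2$ as in Remark 9, and put $H(t)=\E f(X_1)g(X_2)$. Gaussian integration by parts gives $H'(t)=\E\langle\nabla f(X_1),\nabla g(X_2)\rangle$. It also shows that the vector $b=(b_1,b_2)$ in (\ref{formula}) is given by
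$$H\,b_1=\E\,g(X_2)\nabla f(X_1),\qquad H\,b_2=\E\,f(X_1)\nabla g(X_2).$$
By (\ref{formula}) and (i), $H'/H\ge\langle b_1,b_2\rangle$. Multiplying by $H^2$ and letting $t\to1$ gives (\ref{pitt}).

\section{Proof of Theorem 2}

The derivative in $t$ is an integral of $\langle\nabla f,\nabla g\rangle$ against a radial weight on $\R^n$. We reduce it to $\R^m$ by Pr\'ekopa's theorem [Pr], which says that marginals of log-concave functions are log-concave. In $\R^m$ we use Lemma 11 below.

Let ${\cal F}_1$ be the set of smooth, nonnegative, compactly supported functions on $\R$. For $m\ge2$, let ${\cal F}_m$ consist of the functions
$$\psi(u)=\int_0^\infty\eta(u+r)\,r^{m-2}\,dr,\qquad\eta\in{\cal F}_1 .$$
Each class ${\cal F}_m$ is invariant under translations. Its members are smooth and vanish for large $u$.

Call a function {\em elementary} if it is a finite product $\prod_j\phi_j(\langle x,u_j\rangle^2)$, where each $\phi_j:[0,\infty)\to[0,1]$ is smooth, nonincreasing, log-concave and compactly supported. Elementary functions are even and log-concave, and they stay elementary under linear substitutions.

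The indicator of a nonempty closed symmetric convex set $K$ is a pointwise limit of elementary functions. Indeed, fix $\phi$ as above with $\{\phi=1\}=[0,1]$, and a dense sequence $(u_j)$ in the polar of $K$. Then $\prod_{j\le k}\phi(\langle x,u_j\rangle^2)^k\to1_K(x)$ for every $x$.

\medskip\noindent{\bf Lemma 11.} {\em Let $\psi\in{\cal F}_m$. Let $g$ be an elementary function on $\R^m$, and let $f$ be an even log-concave $C^1$ function on $\R^m$. Then}
$$\int_{\R^m}\langle\nabla f,\nabla g\rangle\,\psi(|x|^2)\,dx\ge0 .$$

For $m=2$ this is Pitt's planar inequality [P].

To prove the theorem, assume that $m=n_2$. Marginals of rotation invariant laws are rotation invariant, so we may assume that $d=n+2m-2$. By the approximation above, it suffices to prove that $\E F(X(t))$ is nondecreasing when $F(x_1,x_2)=f_1(x_1)f_2(x_2)$ with $f_1,f_2$ elementary. Since $F$ is bounded and continuous, weak approximation allows us to assume that $\xi$ has a density $\eta(|\cdot|^2)$ with $\eta\in{\cal F}_1$. Integrating out $2m-2$ variables in polar coordinates, we see that $(\xi_1,\dots,\xi_n)$ has a density $\psi(|z|^2)$ with $\psi\in{\cal F}_m$.

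Put $\Psi(u)=\int_u^\infty\psi$ and $T=\Sigma(t)^{1/2}$. The gradient of $\Psi(|z|^2)$ is $-2z\psi(|z|^2)$, so integration by parts gives
\begin{align*}
\frac{d}{dt}\E F(X(t))&=\int\langle\nabla F(Tz),T'z\rangle\,\psi(|z|^2)\,dz\\
&=\frac14\int\tr\big(\Sigma'\,\nabla^2F(Tz)\big)\,\Psi(|z|^2)\,dz .
\end{align*}
Let $T_1,T_2$ be the block rows of $T$, so that $T_1T_2^T=t\Sigma_{12}$. Put $f=f_1\circ T_1$ and $g=f_2\circ T_2$. For $t>0$ the last formula becomes
\begin{equation}\label{ell}
\frac{d}{dt}\E F(X(t))=\frac1{2t}\int_{\R^n}\langle\nabla f,\nabla g\rangle\,\Psi(|z|^2)\,dz .
\end{equation}

Choose orthonormal coordinates $z=(x,w)\in\R^m\times\R^{n-m}$ in which $g$ depends only on $x$. For $\sigma>0$ let
$$v_\sigma(x)=\int_{|w|^2\le\sigma}f(x,w)\,dw .$$
This function is smooth and even, and it is log-concave by Pr\'ekopa's theorem. Since
$$\Psi(|x|^2+|w|^2)=\int_0^\infty1_{\{|w|^2\le\sigma\}}\,\psi(|x|^2+\sigma)\,d\sigma ,$$
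the integral in (\ref{ell}) equals
$$\int_0^\infty\int_{\R^m}\langle\nabla v_\sigma,\nabla g\rangle\,\psi(|x|^2+\sigma)\,dx\,d\sigma .$$
The inner integral is nonnegative by Lemma 11. \hfill$\Box$

\section{Proofs of the Lemmas}

\noindent{\bf Proof of Lemma 7.} Put $y=v-\Omega c$. A change of variables gives
$$\int_{K-c}e^{\langle x,y\rangle}d\mu_\Sigma(x)=e^{\langle\Omega c,c\rangle/2}\int_Ke^{\langle x-c,v\rangle}d\mu_\Sigma(x).$$
The choice $v=0$ proves the inequality. The last integral is a convex function of $v$. If $c$ is the centroid of $K$, its gradient vanishes at $v=0$, so the infimum is attained there. \hfill$\Box$

\medskip\noindent{\bf Proof of Lemma 8.} By continuity we may assume that the matrix is positive definite. Then $\log\det\Sigma(t)$ is concave on $[0,1]$. Its derivative at $0$ is $\tr(\Sigma(0)^{-1}\Sigma')$. This vanishes, since $\Sigma(0)^{-1}$ is block diagonal and the diagonal blocks of $\Sigma'$ are zero. \hfill$\Box$

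\medskip\noindent{\bf Proof of Lemma 11.} For $m=1$ we have $f'g'\ge0$ pointwise, so let $m\ge2$. We use Royen's idea of passing from one Gaussian vector to three [R]. The additional point is to keep track of the dependence on the variance, and to invert a Laplace transform in that parameter.

Suppose first that $f$ is elementary too. Write
$$f(x)=\prod_{j\in I_1}\phi_j(\langle x,u_j\rangle^2),\qquad g(x)=\prod_{j\in I_2}\phi_j(\langle x,u_j\rangle^2),$$
with $I_1,I_2$ disjoint. Let $U$ be the matrix with columns $u_j$, $j\in I_1\cup I_2$, and let $\Gamma=U^TU$. Let $\Gamma(\tau)$ be obtained from $\Gamma$ by multiplying its two off-diagonal blocks by $\tau$. For $J\subseteq I_1\cup I_2$ denote the principal submatrix by $\Gamma(\tau)_J$, and put
$$c_J=-\frac{d}{d\tau}\Big|_{\tau=1}\det\Gamma(\tau)_J .$$
By Lemma 8, $c_J\ge0$. Clearly $c_J=0$ if $|J|\le1$.

For an $m\times3$ matrix $Y$, with Euclidean norm $|Y|$, define
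$$R_J(Y)=\prod_{j\in J}\big(-\phi_j'(|Y^Tu_j|^2)\big)\prod_{j\notin J}\phi_j(|Y^Tu_j|^2)\ \ge0 .$$
We claim that for every $\beta>0$
\begin{equation}\label{three}
\int_{\R^m}\langle\nabla f,\nabla g\rangle e^{-\beta|x|^2}dx=\pi^{-m}\sum_Jc_J\,\beta^{m+1-|J|}\int_{\R^{3m}}R_J(Y)e^{-\beta|Y|^2}dY .
\end{equation}

Both sides are linear in each $\phi_j$, and continuous under uniform convergence of $\phi_j$ and $\phi_j'$. The function $\phi_j(-\log r)$ extends to a $C^1$ function of $r\in[0,1]$, so it is a $C^1$ limit of polynomials. Hence it suffices to verify (\ref{three}) for $\phi_j(s)=e^{-\lambda_js}$, $\lambda_j\ge0$. In that case put $L=\mathop{\rm diag}(\lambda_j)$ and
$$A=\sum_{j\in I_1}\lambda_ju_ju_j^T,\qquad B=\sum_{j\in I_2}\lambda_ju_ju_j^T,\qquad M=\beta I+A+B=\beta I+ULU^T .$$
With $\lambda_J=\prod_{j\in J}\lambda_j$, the two sides of (\ref{three}) are
$$2\pi^{m/2}\,\frac{\tr(AM^{-1}B)}{(\det M)^{1/2}}\qquad\mbox{and}\qquad\frac{\pi^{m/2}}{(\det M)^{3/2}}\sum_Jc_J\lambda_J\beta^{m+1-|J|}.$$

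To see that they agree, differentiate at $\tau=1$ the identity
$$\det\big(I+\beta^{-1}\Gamma(\tau)L\big)=\sum_J\lambda_J\beta^{-|J|}\det\Gamma(\tau)_J .$$
At $\tau=1$ the left side equals $\beta^{-m}\det M$. Direct multiplication shows that
$$L(\beta I+\Gamma L)^{-1}=\beta^{-1}\big(L-LU^TM^{-1}UL\big).$$
As $\Gamma'$ has zero diagonal blocks, the logarithmic derivative of the left side is
$$\tr\big(\Gamma'L(\beta I+\Gamma L)^{-1}\big)=-\frac2\beta\sum_{j\in I_1,\,l\in I_2}\lambda_j\lambda_l\langle u_j,u_l\rangle\langle M^{-1}u_j,u_l\rangle=-\frac2\beta\tr(AM^{-1}B).$$
Thus $2\tr(AM^{-1}B)\det M=\sum_Jc_J\lambda_J\beta^{m+1-|J|}$, and (\ref{three}) is proved.

Now return to elementary $f,g$, and put
$$h(s)=\int_{|x|^2<s}\langle\nabla f,\nabla g\rangle\,(s-|x|^2)^{m-2}\,dx,\qquad s\ge0 .$$
This function is continuous and grows at most polynomially. By Fubini's theorem and (\ref{three}),
\begin{align*}
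\int_0^\infty e^{-\beta s}h(s)\,ds&=(m-2)!\,\beta^{1-m}\int\langle\nabla f,\nabla g\rangle e^{-\beta|x|^2}dx\\
&=\frac{(m-2)!}{\pi^m}\sum_{|J|\ge2}c_J\,\beta^{2-|J|}\int R_J(Y)e^{-\beta|Y|^2}dY .
\end{align*}
For $|J|\ge2$, both $\beta^{2-|J|}$ and the last integral are Laplace transforms of nonnegative measures on $[0,\infty)$, and hence so is their product. By uniqueness of the Laplace transform, $h\ge0$. If $\psi$ corresponds to $\eta\in{\cal F}_1$, then
$$\int\langle\nabla f,\nabla g\rangle\,\psi(|x|^2)\,dx=\int_0^\infty\eta(s)h(s)\,ds\ge0 .$$

It remains to pass to general $f$. Integration by parts rewrites the assertion as
\begin{equation}\label{weak}
\int f\cdot\mathop{\rm div}\big(\psi(|x|^2)\nabla g\big)\,dx\le0 ,
\end{equation}
where the divergence is bounded and compactly supported. By dominated convergence, (\ref{weak}) extends from elementary functions to indicators of closed symmetric convex sets. An even continuous log-concave $f$ is bounded and equals $\int_0^{f(0)}1_{\{f\ge r\}}\,dr$, a mixture of such indicators. So (\ref{weak}) holds for $f$ as well. \hfill$\Box$

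\end{document}
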